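\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\Soc}{\mathrm{Soc}}

\begin{document}

\title[Nilpotence class, derived length and codegrees]{Bounding the nilpotence class and the derived length by the number of codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codegree of an irreducible character $\chi$ of a finite group $G$ is the integer $|G:\ker\chi|/\chi(1)$, and $\cod(G)$ denotes the set of these integers. We prove that the nilpotence class of a finite $p$-group $G$ is bounded in terms of $|\cod(G)|$ alone, which answers a question of Du and Lewis. We also prove that the derived length of a finite solvable group $G$ is bounded by a linear function of $|\cod(G)|$.
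\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. We write $\Irr(G)$ for the set of irreducible complex characters of a group $G$ and $\cd(G)$ for the set of their degrees. The derived length of a solvable group satisfies $\dl(G)\leq 2|\cd(G)|$, by a theorem of Gluck \cite{gluck}. There is no such bound for the nilpotence class $c(G)$ of a $p$-group, since every non-abelian dihedral $2$-group has just two character degrees.

Following Qian, Wang and Wei \cite{QWW}, the codegree of $\chi\in\Irr(G)$ is $\cod(\chi)=|G:\ker\chi|/\chi(1)$, and $\cod(G)$ is the set of all codegrees of $G$. In 2016, Du and Lewis \cite{DL} bounded the class of a $p$-group in terms of its largest codegree, and showed that a $p$-group with three codegrees has class at most $2$. They raised the following question (see also \cite{moreto}):

\smallskip

{\bf Question (Du and Lewis).} Is the nilpotence class of a $p$-group $G$ bounded in terms of $|\cod(G)|$?

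\smallskip

Several partial answers are known. Croome and Lewis \cite{CL} proved that a $p$-group with four codegrees has class at most $4$ under any one of several extra hypotheses, such as $|\cd(G)|=2$ or $|G:G'|=p^2$. Moret\'o \cite{moreto} extended some of these results, and bounded $c(G)$ in terms of $|\cod(G)|$ and $|\cd(G)|$ together. Recently, Zheng and Lv \cite{ZL} showed that the class is at most $2$ if all non-linear irreducible characters have the same codegree. To our knowledge, the question has remained open even for $|\cod(G)|=4$.

There is a parallel problem for solvable groups. Qian and Zeng \cite{QZ} proved that the Fitting height of a solvable group $G$ is at most $|\cod(G)|-1$, and they also gave a logarithmic bound for it. The inequality $\dl(G)\leq|\cod(G)|$ is conjectured in \cite{DGH}, where it is stated for nilpotent groups and for groups of square-free order. We know of no earlier bound for the derived length of an arbitrary solvable group in terms of $|\cod(G)|$.

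We answer the question of Du and Lewis affirmatively, and we give a linear bound for the derived length. The latter has a form valid for all groups. Let $\ell(G)$ be the least length of a series of normal subgroups, from $1$ to $G$, in which each factor is a direct product of an abelian group and some (possibly no) non-abelian simple groups. If $G$ is solvable, then $\ell(G)=\dl(G)$.

\smallskip

\textbf{Main Theorem.} Let $G$ be a finite group and let $k=|\cod(G)|$.
\begin{itemize}
\item[(a)] If $G$ is a $p$-group, for any prime $p$, then $c(G)\leq 2^{(2000k)^k}$.
\item[(b)] We have $\ell(G)\leq 288(k-1)$. In particular, if $G$ is solvable, then $\dl(G)\leq 288(k-1)$.
\end{itemize}

\smallskip

We do not expect these bounds to be sharp, and (b) does not reach the inequality conjectured in \cite{DGH}. Any bound in (a) must grow at least linearly: for $k\geq 3$, the dihedral group of order $2^k$ has $k$ codegrees and class $k-1$.

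Our starting point is the method by which Bahri, Akhlaghi and Khosravi \cite{BAK} recognize ${\rm PSL}(2,q)$ from its codegrees. They pass to a quotient in which all irreducible characters above a non-principal character of a minimal normal subgroup are faithful. The degrees of these characters are then dictated by $\cod(G)$. We apply this to the constituents of the products $\chi\pi^m$, where $\chi$ is faithful and $\pi$ is trivial on the socle. If $\chi$ and $\pi$ have small degree and there are few codegrees, then all character degrees of $G/\ker\pi$ are small. This yields a quotient of order at most $|G|^{1/2}$, and such a quotient has fewer codegrees. Most of the work lies in finding $\chi$, $\pi$ and this quotient without losing too much of the class or the length. The commutator calculation in Lemma \ref{inertia} is adapted from P.~Hall \cite{hall56}.

We denote by $b(G)$ the largest member of $\cd(G)$, by ${\bf F}(G)$ the Fitting subgroup, and by $\Soc(G)$ the product of the minimal normal subgroups of $G$. The terms of the derived and lower central series are $G^{(i)}$ and $\gamma_i(G)$, with $G^{(0)}=\gamma_1(G)=G$. We put $[X,{}_0Y]=X$ and $[X,{}_{n+1}Y]=[[X,{}_nY],Y]$. The inertia group of a character $\lambda$ of a normal subgroup is $I_G(\lambda)$. Other notation is as in \cite{isaacs}.

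\section{Preliminaries}

We first state the known results on which the proof depends.

\begin{lemma}[{\cite[Lemma 2.1]{QWW}, \cite[Lemma 3.1]{DL}}]\label{basic}
If $N\unlhd G$, then $\cod(G/N)\subseteq\cod(G)$. If $G\neq 1$ and $\chi\in\Irr(G)$ is faithful, then $|G|^{1/2}<\cod(\chi)\leq|G|$.
\end{lemma}

\begin{lemma}[{Burnside--Brauer, \cite[Theorem 4.3]{isaacs}}]\label{BB}
If $\pi$ is a faithful character of $G$, then every irreducible character of $G$ is a constituent of $\pi^m$ for some $m\geq 0$.
\end{lemma}

\begin{lemma}[{Isaacs--Passman, \cite[Theorem 12.26]{isaacs}}]\label{IP}
A nilpotent group $G$ has an abelian subgroup of index at most $b(G)^4$.
\end{lemma}

\begin{lemma}[{Chermak--Delgado, \cite[Theorem 1.41]{FGT}}]\label{CD}
If $G$ has an abelian subgroup of index $n$, then it has a characteristic abelian subgroup of index at most $n^2$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4]{CHMN}}]\label{fitting}
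Every group $G$ satisfies $|G:{\bf F}(G)|\leq b(G)^4$.
\end{lemma}

\begin{lemma}[{P.~Hall, \cite[Theorem 7]{hall58}}]\label{hall}
Let $N$ be a normal subgroup of a $p$-group $G$, and let $a$ and $c$ be positive integers. If $c(N)\leq a$ and $c(G/N')\leq c$, then $c(G)\leq\binom{a+1}{2}c-\binom{a}{2}\leq a^2c$.
\end{lemma}

\begin{remark}\label{abelian}
By Lemmas \ref{IP} and \ref{CD}, a nilpotent group $G$ has a characteristic abelian subgroup of index at most $b(G)^8$. Since $b({\bf F}(G))\leq b(G)$, Lemma \ref{fitting} then shows that every group $G$ has an abelian normal subgroup of index at most $b(G)^{12}$. The classification of finite simple groups enters this paper only through Lemma \ref{fitting}, so it is not needed for part (a) of the Main Theorem.
\end{remark}

\begin{remark}\label{length}
Let $\mathcal X$ be the class of groups allowed as factors in the definition of $\ell(G)$. It is closed under taking normal subgroups, quotients and subdirect products, and it contains the socle of every group. Hence $G$ has a smallest normal subgroup $D(G)$ with quotient in $\mathcal X$. We have $D(G)\leq G'$, and $D(G)<G$ if $G\neq1$. Also, $D(M)\leq D(G)$ whenever $M\unlhd G$. Put $D^0(G)=G$ and $D^{i+1}(G)=D(D^i(G))$. It follows, exactly as for the derived series, that for $N\unlhd G$,
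\[
\ell(G/N)\leq i\quad\text{if and only if}\quad D^i(G)\leq N.
\]
Note also that $\ell(G/N)\geq\ell(G)-1$ if $N\in\mathcal X$.
\end{remark}

\section{Main Results}

\begin{remark}\label{faithful}
The kernels of the irreducible characters of $G$ intersect trivially. So if $G\neq1$, one of them does not contain the last non-trivial term of the series $D^i(G)$. Thus there is always some $\chi\in\Irr(G)$ with $\ell(G/\ker\chi)=\ell(G)$. Similarly, a $p$-group $G$ has some $\chi\in\Irr(G)$ with $c(G/\ker\chi)=c(G)$.
\end{remark}

\begin{lemma}\label{gap}
Let $\chi\in\Irr(G)$ be faithful, and suppose that the faithful irreducible characters of $G$ have at most $w$ different codegrees. If $\pi$ is a character of $G$ with $\Soc(G)\leq\ker\pi$, then
\[
b(G/\ker\pi)\leq\chi(1)^2\pi(1)^{w-1}.
\]
\end{lemma}

\begin{proof}
Put $S=\Soc(G)$, and let $\mathcal B$ be the set of irreducible constituents of the characters $\chi\pi^m$, $m\geq0$. Let $\beta\in\mathcal B$. Since $(\chi\pi^m)_S$ is a multiple of $\chi_S$, Clifford's Theorem shows that $\beta_S$ and $\chi_S$ have the same irreducible constituents. Hence $S\cap\ker\beta=S\cap\ker\chi=1$, and so $\beta$ is faithful. Therefore $\beta(1)=|G|/\cod(\beta)$, and the members of $\mathcal B$ have at most $w$ different degrees.

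For each $\beta\in\mathcal B$ there is a sequence $\chi=\beta_0,\beta_1,\dots,\beta_m=\beta$ in $\mathcal B$ such that $\beta_{i+1}$ is a constituent of $\beta_i\pi$. In particular, $\beta_{i+1}(1)\leq\beta_i(1)\pi(1)$. As $i$ grows, the number $\max\{\beta_0(1),\dots,\beta_i(1)\}$ increases at most $w-1$ times, each time by a factor of at most $\pi(1)$. Thus $\beta(1)\leq\chi(1)\pi(1)^{w-1}$.

Now let $\alpha\in\Irr(G/\ker\pi)$, and let $\beta$ be an irreducible constituent of $\chi\alpha$. By Lemma \ref{BB}, $\beta\in\mathcal B$. Since $[\alpha,\beta\overline\chi]=[\chi\alpha,\beta]\neq0$, we obtain $\alpha(1)\leq\beta(1)\chi(1)\leq\chi(1)^2\pi(1)^{w-1}$.
\end{proof}

\begin{lemma}\label{small}
Let $N$ and $M_0\geq M_1\geq\dots\geq M_n$ be normal subgroups of $G$, where $n\geq1$. Suppose that $[M_{i-1},N]\nleq M_i$ for $1\leq i\leq n$. Then there is $\chi\in\Irr(G)$ with $\chi(1)\leq|G|^{1/n}$ and $N\nleq\ker\chi$.
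\end{lemma}

\begin{proof}
Choose $i$ with $|M_{i-1}:M_i|\leq|G|^{1/n}$. The group $G$ permutes the elements of $M_{i-1}/M_i$ by conjugation, and $N$ acts non-trivially. So some irreducible constituent of the permutation character has the required properties.
\end{proof}

Let $Q$ be a $p$-group and $V$ a $Q$-module of finite $p$-power order. We write $h(V)$ for the least $n\geq0$ such that $[V,{}_nQ]$ is trivial. For submodules $U_1$ and $U_2$ we have
\[
h(V)\leq h(U_1)+h(V/U_1),\qquad h(U_1+U_2)=\max\{h(U_1),h(U_2)\}.
\]

\begin{lemma}\label{module}
Let $Q$ and $V$ be as above, and let $j\geq0$ and $t\geq1$ be integers with $c(Q)\leq j$ and $h(V)>t$. Suppose that $q>1$ and that every quotient module $W$ of $V$ with $h(W)>t$ has order at least $q$. Then
\[
h(V)\leq(j+3)\,t\log_q|V|.
\]
\end{lemma}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $|V|$. Since $\log_q|V|\geq1$, we may assume that $h(V)>3t$. In particular, $Q\neq1$ and $j\geq1$.

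First suppose that the module $V$ has an endomorphism $e$ with $h(Ve)>t$ and $h(V/Ve)>t$. Both $Ve$ and $V/Ve$ are isomorphic to proper quotients of $V$, and the product of their orders is $|V|$. The inductive hypothesis applies to both. Adding the two inequalities gives the result, because $h(V)\leq h(Ve)+h(V/Ve)$.

Now suppose that there is no such endomorphism. Let $z\in{\bf Z}(Q)$. Then $e=z-1$ is a nilpotent endomorphism of the module $V$, and we claim that $h(Ve)\leq t$. Otherwise, $h(V/Ve)\leq t$. Each $Ve^{i-1}/Ve^i$ is a homomorphic image of $V/Ve$, and so $h(Ve^{i-1}/Ve^i)\leq t$. Let $i\geq1$ be minimal with $h(V/Ve^i)>t$; it exists because $e$ is nilpotent. Then $h(V/Ve^i)\leq2t$, and so $h(Ve^i)\geq h(V)-2t>t$. Thus $e^i$ is an endomorphism of the excluded kind, and the claim follows.

The submodule $U=[V,{\bf Z}(Q)]$ is the sum of the submodules $V(z-1)$ with $z\in{\bf Z}(Q)$. Hence $h(U)\leq t$ and $h(V/U)>t$. Since $V/U$ is a module for $Q/{\bf Z}(Q)$, which has class at most $j-1$, induction gives
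\[
h(V)\leq t+(j+2)\,t\log_q|V/U|\leq(j+3)\,t\log_q|V|.\qedhere
\]
\end{proof}

\begin{lemma}\label{shrink}
Let $V$ be an abelian normal subgroup of a $p$-group $G$, and let $j,t,m$ be positive integers. If $c(G/V)\leq j$ and $c(G)\geq5jtm$, then $G$ has a normal subgroup $U\leq V$ with $|V:U|\leq|V|^{1/m}$ and $c(G/U)>t$.
\end{lemma}

\begin{proof}
Regard $V$ as a $G/V$-module. As $\gamma_{j+1}(G)\leq V$, we have
\[
h(V)\geq c(G)-j\geq4jtm\geq(j+3)tm>t.
\]
Among the quotient modules $V/U$ with $h(V/U)>t$, choose one of least order $q$. Lemma \ref{module} gives $\log_q|V|\geq m$. Moreover, $c(G/U)\geq h(V/U)>t$.
\end{proof}

\begin{lemma}\label{inertia}
Let $W$ be an abelian normal subgroup of a $p$-group $G$ with $c(G/W)\leq t$, where $t\geq1$. Suppose that $A\unlhd G$ satisfies $[W,A']=1$ and $[W,{}_{3t}A]\neq1$. Then there is $\chi\in\Irr(G)$ with $\chi(1)\leq|W|^{3t+1}$ and $c(G/\ker\chi)>t$.
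\end{lemma}

\begin{proof}
There are $v\in W$ and $a_1,\dots,a_{3t}\in A$ with $u=[v,a_1,\dots,a_{3t}]\neq1$. Choose $\lambda\in\Irr(W)$ with $\lambda(u)\neq1$, and put
\[
T=I_G(\lambda),\qquad H=T\cap T^{a_1}\cap\dots\cap T^{a_{3t}},\qquad X=\langle a_1,\dots,a_{3t}\rangle.
\]
Then $W\leq H$ and $[W,H]\leq\ker\lambda$. Since $|G:T|\leq|W|$, we also have $|G:H|\leq|W|^{3t+1}$.

We claim that $X$ normalizes $H$. The subgroup $B=A\cap T$ contains $A'$ and is normalized by $T$, so $T$ acts by automorphisms on $A/B$. For $g\in T$ and $a\in A$ we have $(\lambda^a)^g=\lambda^{a^g}$. Hence $g\in T^a$ if and only if $g$ fixes the element $Ba$ of $A/B$. The fixed points of $g$ on $A/B$ form a subgroup, and so $H=\bigcap_{x\in X}T^x$. This proves the claim.

Put $Y=HX$ and $H_i=[H,{}_iY]$. Each $H_i$ is a normal subgroup of $Y$ contained in $H$, and $H_i\leq\gamma_{t+1}(G)\leq W$ for $i\geq t$. By the Three Subgroups Lemma, $[[H_i,H_r],Y]\leq[H_{i+1},H_r][H_i,H_{r+1}]$. Starting from $H'=[H_0,H_0]$ and applying this $2t$ times, we find that
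\[
[H',{}_{2t}Y]\leq\prod_{i=0}^{2t}[H_i,H_{2t-i}]\leq[W,H]\leq\ker\lambda.
\]

Let $y=[v,a_1,\dots,a_t]$, which lies in $W\cap\gamma_{t+1}(G)$. Since $u=[y,a_{t+1},\dots,a_{3t}]$ is not in $\ker\lambda$, we have $y\notin H'$. So $H$ has a linear character $\nu$ with $\nu(y)\neq1$. Then $y\notin\ker\nu^G$, and some irreducible constituent $\chi$ of $\nu^G$ satisfies $y\notin\ker\chi$. Thus $c(G/\ker\chi)>t$, while $\chi(1)\leq|G:H|\leq|W|^{3t+1}$.
\end{proof}

\bigskip

{\bf Proof of the Main Theorem.}
We prove (b) in Steps (1)--(3), and then (a) in Steps (4)--(7).

\bigskip

\textbf{Step (1).\,} For every group $G$ and every $n\geq1$, there is $\chi\in\Irr(G)$ with $\chi(1)\leq|G|^{1/n}$ and $\ell(G/\ker\chi)\geq\ell(G)-2n+1$.

\bigskip

If $\ell(G)<2n$, take $\chi=1_G$. Otherwise, put $r=\ell(G)-2n$, $N=D^r(G)$ and $M_i=D^{r+2i}(G)$ for $0\leq i\leq n$. If $1\leq i\leq n$, then $D(M_{i-1})=D^{r+2i-1}(G)\neq1$, and so by Remark \ref{length},
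\[
M_i<D(M_{i-1})\leq M_{i-1}'\leq[M_{i-1},N].
\]
Lemma \ref{small} gives $\chi\in\Irr(G)$ with $\chi(1)\leq|G|^{1/n}$ and $D^r(G)\nleq\ker\chi$. The last condition means that $\ell(G/\ker\chi)\geq r+1$.

\bigskip

\textbf{Step (2).\,} Let $G\neq1$, and let $w(G)$ be the number of members of $\cod(G)$ greater than $|G|^{1/4}$. Then $G$ has a quotient $\overline G$ with $|\overline G|\leq|G|^{1/2}$ and $\ell(\overline G)\geq\ell(G)-96(w(G)+1)$.

\bigskip

Put $w=w(G)$ and $n=24(w+1)$. Choose $\chi$ as in Step (1), and let $K=G/\ker\chi$. If $|K|\leq|G|^{1/2}$, we take $\overline G=K$. So assume that $|K|>|G|^{1/2}$. By Lemma \ref{basic}, the codegrees of the faithful irreducible characters of $K$ lie in $\cod(G)$ and exceed $|G|^{1/4}$. Hence there are at most $w$ of them.

By Remark \ref{length}, $\ell(K/\Soc(K))\geq\ell(G)-2n$. Applying Step (1) to $K/\Soc(K)$, we obtain $\pi\in\Irr(K/\Soc(K))$ such that $\pi(1)\leq|G|^{1/n}$ and the group $L=K/\ker\pi$ satisfies $\ell(L)\geq\ell(G)-4n+1$. By Lemma \ref{gap},
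\[
b(L)\leq\chi(1)^2\pi(1)^{w-1}\leq|G|^{(w+1)/n}=|G|^{1/24}.
\]
By Remark \ref{abelian}, $L$ has an abelian normal subgroup $V$ of index at most $|G|^{1/2}$. Since $\ell(L/V)\geq\ell(G)-4n$, we may take $\overline G=L/V$.

\bigskip

\textbf{Step (3).\,} Part (b) holds.

\bigskip

By Remark \ref{faithful} and Step (2), there is a sequence $G_0,G_1,\dots,G_r=1$ of quotients of $G$ such that $\ell(G_0)=\ell(G)$ and, for each $i<r$, the group $G_i$ is non-trivial, has a faithful irreducible character, and satisfies
\[
|G_{i+1}|\leq|G_i|^{1/2},\qquad\ell(G_{i+1})\geq\ell(G_i)-96(w(G_i)+1).
\]
The intervals $(|G_i|^{1/2},|G_i|]$ with $i<r$ are pairwise disjoint. By Lemma \ref{basic}, each contains a member of $\cod(G)\setminus\{1\}$. Hence $r\leq k-1$.

The codegrees counted by $w(G_i)$ belong to $\cod(G)\setminus\{1\}$ and to the interval $(|G_i|^{1/4},|G_i|]$. Two such intervals are disjoint when their indices differ by at least $2$, so $\sum_{i<r}w(G_i)\leq2(k-1)$. Therefore
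\[
\ell(G)\leq96\sum_{i<r}(w(G_i)+1)\leq288(k-1).
\]

\bigskip

\textbf{Step (4).\,} Let $P$ be a $p$-group with $\dl(P)\leq d$, and let $W$ be an abelian normal subgroup with $c(P/W)\leq t$, where $t\geq1$. If $c(P)>(t+1)(4t)^{2d}$, then there is $\chi\in\Irr(P)$ with $\chi(1)\leq|W|^{3t+1}$ and $c(P/\ker\chi)>t$.

\bigskip

Put $W_i=[W,P^{(i)}]$. If $[W,{}_{3t}P^{(i)}]\nleq W_{i+1}$ for some $i$, we obtain $\chi$ by applying Lemma \ref{inertia} to $P/W_{i+1}$ and the images of $W$ and $P^{(i)}$.

So suppose that $[W,{}_{3t}P^{(i)}]\leq W_{i+1}$ for all $i$. Consider the normal subgroup $N=WP^{(i)}/W_{i+1}$ of $P/W_{i+1}$. We have $\gamma_{t+1}(N)\leq W/W_{i+1}$. As $W$ is abelian, we also have $[W/W_{i+1},{}_{3t}N]=1$. Hence $c(N)\leq4t$. Since $N'$ contains $W_i/W_{i+1}$, Lemma \ref{hall} gives
\[
c(P/W_{i+1})\leq(4t)^2\,c(P/W_i).
\]
But $c(P/W_0)\leq t+1$ and $W_d=1$. Thus $c(P)\leq(t+1)(4t)^{2d}$, contrary to the hypothesis.

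\bigskip

\textbf{Step (5).\,} Let $P$ be a $p$-group with $\dl(P)\leq d$, and let $t$ and $m$ be positive integers. If $c(P)\geq3m^3(4t)^{2d+3}$, then there is $\chi\in\Irr(P)$ with $\chi(1)\leq|P|^{1/m}$ and $c(P/\ker\chi)>t$.

\bigskip

Put $N=\gamma_{t+1}(P)$. There are two cases.

$\bullet$ Suppose that $c(N)\geq2m$, and put $M_i=\gamma_{2i+1}(N)$ for $0\leq i\leq m$. Then $[M_{i-1},N]=\gamma_{2i}(N)>M_i$ for $1\leq i\leq m$, and Lemma \ref{small} provides $\chi$.

$\bullet$ Suppose that $c(N)<2m$, and put $s=(t+1)(4t)^{2d}$. By Lemma \ref{hall} and the inequality $5t(t+1)(3t+1)\leq40t^3$,
\[
c(P/N')\geq\frac{c(P)}{4m^2}\geq48mt^3(4t)^{2d}\geq5\cdot t\cdot s\cdot m(3t+1).
\]
We apply Lemma \ref{shrink} to the abelian normal subgroup $N/N'$ of $P/N'$, with $(t,s,m(3t+1))$ in place of $(j,t,m)$. It gives $U\unlhd P$ such that $N'\leq U\leq N$, $c(P/U)>s$ and $|N:U|^{3t+1}\leq|P|^{1/m}$. Now Step (4), applied to $P/U$ and $W=N/U$, provides $\chi$.

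\bigskip

For the last two steps, put $f(n)=2^{(2000n)^n}$, and assume that $G$ is a counterexample to (a) of least order. Thus $c(G)>f(k)$ and $k\geq2$. As $f$ is increasing, every quotient of $G$ of class $c(G)$ is again a counterexample. So by Remark \ref{faithful}, $G$ has a faithful irreducible character. Its codegree exceeds $|G|^{1/2}$, and hence a quotient of $G$ of order at most $|G|^{1/2}$ has at most $k-1$ codegrees. Put $j=f(k-1)$. By the choice of $G$,
\begin{equation}\label{star}
c(G/N)\leq j\quad\text{whenever }N\unlhd G\text{ and }|G:N|\leq|G|^{1/2}.\tag{$*$}
\end{equation}

\bigskip

\textbf{Step (6).\,} If $\chi\in\Irr(G)$ and $\chi(1)\leq|G|^{1/(64k)}$, then $c(G/\ker\chi)\leq20j^2$.

\bigskip

Put $K=G/\ker\chi$ and $L=K/{\bf Z}(K)$. The character $\pi=\chi\overline\chi$ of $K$ has kernel ${\bf Z}(K)$, which contains $\Soc(K)$ because $K$ is a $p$-group. By Lemma \ref{gap},
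\[
b(L)\leq\chi(1)^{2k}\leq|G|^{1/32}.
\]
By Remark \ref{abelian}, $L$ has an abelian normal subgroup $V$ with $|L:V|\leq b(L)^8\leq|G|^{1/4}$. By \eqref{star}, $c(L/V)\leq j$.

Suppose that $c(K)>20j^2$, so that $c(L)\geq20j^2$. Lemma \ref{shrink}, with $t=j$ and $m=4$, gives a normal subgroup $U\leq V$ of $L$ such that $|V:U|\leq|G|^{1/4}$ and $c(L/U)>j$. Since $|L:U|\leq|G|^{1/2}$, this contradicts \eqref{star}.

\bigskip

\textbf{Step (7).\,} The counterexample $G$ does not exist.

\bigskip

By Step (3), $\dl(G)\leq d$, where $d=288(k-1)$. By Step (6), the conclusion of Step (5) fails for $P=G$, $t=20j^2$ and $m=64k$. Hence
\[
c(G)<3(64k)^3(80j^2)^{2d+3}.
\]
Since $j\geq f(1)=2^{2000}$, we have $80j^2\leq j^3$ and $3(64k)^3\leq2^{20+3k}\leq j^k$. Also, $2d+3\leq576k$. Therefore
\[
c(G)<j^{1729k}\leq2^{2000k\,(2000(k-1))^{k-1}}\leq f(k).
\]
This contradicts the choice of $G$, and the proof is complete. \qed

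\end{document}
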